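\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title{Explicit Off-Diagonal Bipartite Ramsey Graphs\\ with Nearly Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Explicit graphs with no clique of constant size $s$ and no large independent set have recently come close to the probabilistic bound. The bipartite version of the problem asks to exclude $K_{s,s}$ and all large empty rectangles. For this version, no explicit construction whose exponent grows with $s$ appears to be known.

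We solve the bipartite problem up to a logarithmic factor in the exponent. Writing $b(s,t)$ for the bipartite Ramsey number, we obtain:
\begin{itemize}
\item For every large fixed $s$, strongly explicit $N\times N$ bipartite graphs with no $K_{s,s}$ and no empty rectangle of side $N^{O(\log s/s)}$. This gives $b(s,t)\ge t^{\Omega(s/\log s)}$ constructively. The true exponent is $\Theta(s)$.
\item For all large $s$ and all $t\ge s$, polynomial time constructions showing $b(s,t)\ge t^{s^{\Omega(1)}}$.
\end{itemize}
The proof uses a dichotomy resembling the one between mixing and split tampering that underlies Li's optimal non-malleable extractors.
\end{abstract}

\section{Introduction}
We study explicit graphs that are sparse on all small sets, yet have an edge between any two large sets. We review the background before stating the results.

\paragraph{Ramsey graphs and two source extractors.}
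The Ramsey number $R(s,t)$ is the least $N$ such that every graph on $N$ vertices has a clique of size $s$ or an independent set of size $t$. The bipartite Ramsey number $b(s,t)$ is the least $N$ such that every bipartite graph with $N$ vertices per side contains $K_{s,s}$ or an \emph{empty rectangle} of side $t$. The latter is a pair of $t$-sets, one on each side, with no edge between them. A construction is \emph{explicit} if it runs in time $N^{O(1)}$, and \emph{strongly explicit} if adjacency can be decided in time $(\log N)^{O(1)}$.

A bipartite construction yields an ordinary one, but no reduction is known in the other direction. In the diagonal case $s=t$ the gap was substantial. The graphs of Frankl and Wilson \cite{FW81} had no bipartite counterpart for twenty-five years, until techniques from randomness extraction were brought in \cite{BKSSW10,BRSW12}. After the breakthrough of Chattopadhyay and Zuckerman \cite{CZ19}, this line of work led to Li's bipartite graphs with $s=t=(\log N)^{O(1)}$ \cite{Li23}.

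\paragraph{Off-diagonal Ramsey graphs.}
Now fix $s$ and let $t$ grow. Brada\v{c} \cite{Bra26} proved that $R(s,t)=t^{s-1+o(1)}$, using random sampling. Alon and Pudl\'ak \cite{AP01} gave explicit graphs with exponent $\Omega(\sqrt{\log s/\log\log s})$ and asked for exponent $\Omega(s)$. Ihringer and Mattheus \cite{IM26} reached $\Omega(\log s/\log\log s)$ and asked whether even $s^{\Omega(1)}$ is possible. Verbeken \cite{Ver26} then obtained an exponent of order $s/\log s$.

\paragraph{Off-diagonal bipartite Ramsey graphs.}
For fixed $s$ one has $t^{(s+1)/2-o(1)}\le b(s,t)\le t^{s+o(1)}$ \cite{CR01}, and the lower bound is probabilistic. The constructions above do not address this quantity. For example, \cite{IM26} bounds an independent set by finding a triangular submatrix with nonzero diagonal inside a matrix of low rank. An empty rectangle gives only a zero submatrix, which is consistent with any rank.

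The expander mixing lemma does handle rectangles. On algebraic graphs such as norm graphs \cite{KRS96}, however, it cannot rule out rectangles of side below $\sqrt N$, so it gives exponents below $2$. The one-bit extractors of \cite{CZ19,Li23} define dense graphs, which contain $K_{s,s}$ for every constant $s$. The recent low-error extractors of Doron and Goodman \cite{DG26} and Li \cite{Li26} define sparse graphs that meet all large rectangles, but their guarantees concern large sets and do not exclude $K_{s,s}$. We know of no earlier explicit lower bound for $b(s,t)$ whose exponent tends to infinity with $s$.

\subsection{Our Results}
Throughout, $N=2^n$ and both sides of the graph are $\zo^n$.

\paragraph{Fixed clique size.} Our main result is the following.

\begin{theorem}\label{thm:main}
There are constants $C,s_0$ such that for all $s\ge s_0$ and $n\ge 2^{Cs^2\log s}$, there is an $N\times N$ bipartite graph with no $K_{s,s}$ and no empty rectangle of side at least $N^{C\log s/s}$. Adjacency can be decided deterministically in time $n^{O(s^2)}$.
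\end{theorem}

For fixed $s$ the graphs are strongly explicit and show that $b(s,t)\ge t^{\Omega(s/\log s)}$ for all large $t$. This answers the question of Ihringer and Mattheus in its stronger, bipartite form. It falls short of the optimal exponent by a factor $O(\log s)$. Our constants are large, so the theorem says nothing for small $s$.

\paragraph{Growing clique size.} One more logarithmic factor buys a much wider range of $s$.

\begin{theorem}\label{thm:uniform}
There are constants $C,s_0$ such that for all $s\ge s_0$ and $n\ge s^3$, there is an $N\times N$ bipartite graph with no $K_{s,s}$ and no empty rectangle of side at least $N^{C\log^2 s/s}$. Adjacency can be decided deterministically in time $n^{O(s^2)}$.
\end{theorem}

Together with Li's diagonal construction, this covers the whole range $s\le t$.

\begin{corollary}\label{cor:all}
There are constants $c>0$ and $s_1$ such that for all $s_1\le s\le t$, one can construct in time $N^{O(1)}$ an $N\times N$ bipartite graph with $N\ge t^{s^c}$ that has no $K_{s,s}$ and no empty rectangle of side $t$. The constant in the running time is absolute.
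\end{corollary}

\paragraph{Ordinary graphs.} We also get ordinary graphs in which both Ramsey properties are strengthened.

\begin{corollary}\label{cor:graph}
For every large fixed $s$ and all large $n$, there is a strongly explicit graph on $N$ vertices with no $K_{s,s}$ subgraph, in which any two disjoint sets of size $N^{O(\log s/s)}$ are joined by an edge.
\end{corollary}

For $R(s,t)$ itself, this recovers the order of the exponent in \cite{Ver26} and does not improve it.

\subsection{Overview of the Techniques}
We first describe a simplified construction that is only weakly explicit.

\paragraph{Reducing to a tampering problem.}
Take $r\approx s$, $\ell\approx n/r$ and $q=2^\ell$. For maps $\phi,\psi:\zo^n\to\F_q^r$, put $W(x,y)=\langle\phi(x),\psi(y)\rangle$. Give each pair a list $\Lambda(x,y)\subseteq\F_q$ of size $q^{1-\Omega(1)}$, and join $x$ to $y$ if $W(x,y)\in\Lambda(x,y)$. Whatever the lists are, random maps give a graph with no $K_{s,s}$. This property is local, so suitable maps can be found by a limited search.

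Empty rectangles are too numerous to check. We therefore design lists that exclude them for \emph{every} choice of $\phi$ and $\psi$. Let $A\times A'$ be a large rectangle. For some seeds, a seeded extractor maps $A$ and $A'$ onto dense sets of short blocks $u$ and $v$. After choosing one preimage per block, $W$ becomes a function of $(u,v)$ over which we have no control. We treat it as the output of a tampering adversary who is trying to avoid the lists.

\paragraph{A comparison with Li's work.}
Li \cite{Li23} handles arbitrary tampering through a dichotomy. He cuts a source into blocks and sorts the pairs (block, tampered block) into heavy and light ones. If the tampering mixes the blocks, some block keeps linear entropy given its tampered version. Otherwise the tampering is covered by few functions that act on the blocks separately, and such split tampering can be defeated directly. The construction never learns which block is good. It only needs to succeed somewhere.

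For our $W$, features resembling both cases are present together. First, $W$ is much shorter than the blocks, so they keep almost all their entropy given a heavy value of $W$. Second, each level set of $W$ is a sum of at most $(r+2)^\ell$ split terms $f(u)g(v)$. Lemma~\ref{lem:dich} shows that an adversary with both properties cannot keep $u+v$ out of a Hamming ball, even if the center of the ball depends on the adversary's output. This lemma is an analogue of Li's dichotomy with a different proof. We do not invoke the technical lemmas of \cite{Li23}.

\paragraph{Manufacturing a diagonal.}
Fix a heavy value $c$ and the center $\sigma(c)$ of its ball. Group the pairs $(u,v)$ into cubes by flipping both strings at positions where $u+v$ differs from $\sigma(c)$. If $(u,v)$ and $(u',v')$ are far apart in one cube, then $u+v'$ is close to $\sigma(c)$. So an adversary who avoids the ball has a large identity submatrix in the level set of $c$, which low rank forbids. This supplies the diagonal that an empty rectangle lacks. The cubes are modeled on the flip classes that Alon, Moitra and Sudakov \cite{AMS12} use to build dense Ruzsa--Szemer\'edi graphs.

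We let $\Lambda(x,y)$ consist of all $c$ whose ball contains $u+v$ for \emph{some} pair of seeds. There are so few seeds that the lists remain short. Succeeding somewhere is thus enough, and no merging step is needed.

\paragraph{Strong explicitness.}
To shorten the search, we build the graph above on symbols of $O(s\log n)$ bits. Each vertex is encoded as a string of such symbols, and two vertices are joined if their symbols are adjacent in a constant fraction of the coordinates. The code must keep any $s$ vertices almost distinct in most coordinates. A heavy/light argument then finds good blocks in many coordinates at once.

\paragraph{Other related ideas.}
The rank bound for the level sets of $W$ is the classical $p$-rank bound for point-hyperplane incidences \cite{Smi69}, also used in \cite{IM26}. Chawin and Haviv \cite{CH24} combined low rank with a random choice of vertices to build nearly orthogonal sets. Li \cite{Li26} also treats other rows of a condenser as low rank functions of a good row, and then applies approximate duality, which we do not need.

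\subsection{Organization of the Paper}
Section~\ref{sec:prelim} collects the tools we use. Section~\ref{sec:dich} proves the dichotomy and Section~\ref{sec:codes} builds the codes. Section~\ref{sec:graph} constructs and analyzes the graph. Section~\ref{sec:app} derives the results stated above, and Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}
Logarithms are binary and $H$ denotes Shannon entropy. Strings are added bitwise modulo $2$. For $z,z'\in\zo^L$ at Hamming distance $d$, let $\cor(z,z')=1-2d/L$. The rank of a matrix is the least number of terms $f(u)g(v)$ that sum to it. Hence the rank of an entrywise product is at most the product of the ranks. Extension fields of characteristic $2$ can be constructed deterministically in polynomial time \cite{Sho90}.

\subsection{Prerequisites from Previous Work}
A strong seeded extractor with error $1/2$ has the following property.

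\begin{theorem}[\cite{GUV09}]\label{thm:guv}
There is a constant $C_0$ such that for all $2\le 2m\le B$, there is a polynomial time function $\Ext:\zo^B\times[g]\to\zo^m$ with $g\le B^{C_0}$ and the following property. For every $P\subseteq\zo^B$ with $|P|\ge2^{2m}$, some seed $p$ satisfies $|\Ext(P,p)|\ge 2^{m-1}$.
\end{theorem}

Let $\KK$ be a finite field with multiplicative generator $\omega$, and let $k\le M$ and $fM<|\KK|$. The \emph{folded Reed--Solomon code} maps a polynomial $F$ of degree less than $fk$ to $M$ symbols. For $j\in[M]$, the $j$th symbol is $(F(\omega^{(j-1)f+i}))_{0\le i<f}$. Let $K_j$ be the space of polynomials whose $j$th symbol is zero. Distinct polynomials agree in fewer than $k$ symbols.

\begin{theorem}[\cite{GK16}]\label{thm:gk}
Every $\KK$-space $V$ of polynomials of degree less than $fk$, with $\dim V=e\le f$, satisfies
\[\sum_{j\in[M]}\dim(V\cap K_j)\le\frac{(fk-1)e}{f-e+1}.\]
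In particular, the sum is at most $2ke$ when $e\le f/2$.
\end{theorem}

The next theorem is needed only for Corollary~\ref{cor:all}.

\begin{theorem}[\cite{Li23}]\label{thm:li}
There is a constant $\kappa\ge1$ such that for all large $n$, some polynomial time function $\zo^n\times\zo^n\to\zo$ is nonconstant on every product of two sets of size at least $n^\kappa$.
\end{theorem}

\subsection{Parameters}\label{sec:param}
In Sections~\ref{sec:codes} and~\ref{sec:graph}, $s$ is a multiple of $200$ that exceeds a large absolute constant, and $n\ge s^3$. We set
\[
b=\lceil (C_0+2)\log n\rceil,\qquad \KK=\F_{2^b},\qquad f=2s,\qquad B=fb .
\]
Then $B\le n$, and $fM<|\KK|$ whenever $M\le n$. A folded Reed--Solomon symbol has $B$ bits. Since $|\KK|=n^{O(1)}$, a generator $\omega$ can be found by exhaustive search.

\section{A Dichotomy for Tampering with Two Blocks}\label{sec:dich}
Set $\theta=1/1000$.

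\begin{lemma}\label{lem:dich}
Let $L\ge1000$, and let $\cU,\cV\subseteq\zo^L$ each have size at least $2^{(1-\theta)L}$. Let $\Omega$ be a set of size at most $2^{\theta L}$. For any functions $\tau:\cU\times\cV\to\Omega$ and $\sigma:\Omega\to\zo^L$, at least one of the following holds.
\begin{enumerate}
\item Some $(u,v)\in\cU\times\cV$ satisfies $\cor\big(u+v,\sigma(\tau(u,v))\big)\ge1/6$.
\item For some $c\in\Omega$, the $0/1$ matrix $[\tau(u,v)=c]$ has rank greater than $2^{\theta L}$ over every field.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a most frequent value of $\tau$ and let $Z=\tau^{-1}(c)$. Then $Z$ has density at least $2^{-3\theta L}$ in $\zo^L\times\zo^L$.

For any pair $(u,v)$, let $I(u,v)$ be the support of $u+v+\sigma(c)$. Call the pair \emph{balanced} if $0.45L\le|I(u,v)|\le0.55L$. By Hoeffding's inequality, the fraction of unbalanced pairs is at most $2e^{-L/200}\le 2^{-3\theta L-1}$. So the balanced pairs of $Z$ have density at least $2^{-3\theta L-1}$.

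Declare $(u,v)$ and $(u',v')$ equivalent if $u+v=u'+v'$ and $u,u'$ agree outside $I(u,v)$. On each equivalence class the set $I$ is constant, and the class is a cube of $2^{|I|}$ pairs indexed by the bits of $u$ in $I$. By averaging, some cube of balanced pairs contains at least $2^{|I|-3\theta L-1}$ members of $Z$.

Choose greedily among these members pairs $(u_1,v_1),\dots,(u_\rho,v_\rho)$ such that the $u_i$ are at pairwise distance greater than $|I|/4$. A ball of radius $|I|/4$ in the cube has at most $2^{0.82|I|}$ points. Hence we can achieve
\[\rho\ \ge\ 2^{0.18|I|-3\theta L-1}\ \ge\ 2^{0.078L-1}\ >\ 2^{\theta L}.\]
For $i\ne j$, write
\[u_i+v_j+\sigma(c)=(u_i+u_j)+(u_j+v_j+\sigma(c)).\]
The second summand is the indicator vector of $I$. The first is supported in $I$ and has weight greater than $|I|/4$. So the sum has weight less than $3|I|/4\le0.4125L$, which gives $\cor(u_i+v_j,\sigma(c))>1/6$.

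If $\tau(u_i,v_j)=c$ for some $i\ne j$, the first conclusion holds. Otherwise the rows $u_i$ and the columns $v_j$ form a $\rho\times\rho$ identity submatrix, and the second conclusion holds.
\end{proof}

Inner products are far from the second alternative.

\begin{lemma}\label{lem:rank}
Let $q=2^\ell$, let $\phi,\psi$ be any maps into $\F_q^r$, and let $c\in\F_q$. The $0/1$ matrix $[\langle\phi(u),\psi(v)\rangle=c]$ has rank at most $(r+2)^\ell$ over $\F_q$.
\end{lemma}

\begin{proof}
The $(u,v)$ entry equals
\[1-\big(\langle\phi(u),\psi(v)\rangle+c\big)^{q-1}
=1-\prod_{i=0}^{\ell-1}\Big(c^{2^i}+\sum_{h=1}^r\phi_h(u)^{2^i}\psi_h(v)^{2^i}\Big).\]
Each factor has rank at most $r+1$. So the rank is at most $1+(r+1)^\ell\le(r+2)^\ell$.
\end{proof}

\section{Separating Codes}\label{sec:codes}

\begin{definition}
A map $x\mapsto(C_1(x),\dots,C_M(x))$ from $\zo^n$ to $(\zo^B)^M$ is a \emph{separating code} if it has both of the following properties.
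\begin{enumerate}
\item Distinct inputs agree in at most $M/4$ coordinates.
\item Let $S\subseteq\zo^n$ have size $s$. Say that $x\in S$ \emph{collides at $j$} if $C_j(x)=C_j(x')$ for some other $x'\in S$. Then a uniform $x\in S$ collides at a uniform $j\in[M]$ with probability at most $1/100$.
\end{enumerate}
\end{definition}

We give two constructions, both computable in time $n^{O(1)}$.

\subsection{A Code of Constant Rate}
We first encode the inputs so that any $s$ of them are almost linearly independent. The argument is a parameter count followed by Kronecker substitution, as in the study of elusive functions \cite{Raz10}.

\begin{lemma}\label{lem:evasive}
Let $\gamma=400$ and $\Delta=(\gamma s^3)^{\gamma s}$. Let $\LL=\KK(\xi)$ have degree $D\ge\Delta^{\gamma s}$ over $\KK$. There is a polynomial time injection $E:\LL\to\LL^{\gamma+1}$ that maps any $s$ distinct elements to vectors whose $\KK$-span has dimension at least $s-s/\gamma$.
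\end{lemma}

\begin{proof}
Let $\alpha=(\xi^{\Delta^i})_{0\le i<\gamma s}$, and cut $\alpha$ into vectors $\alpha^1,\dots,\alpha^\gamma\in\LL^s$. Let $F_h$ be the polynomial of degree less than $s$ with coefficient vector $\alpha^h$. Put $E(x)=(x,F_1(x),\dots,F_\gamma(x))$.

Suppose that distinct $x_1,\dots,x_s$ have images spanning dimension $s-e$, with $e>s/\gamma$. The images then satisfy $e$ independent linear relations over $\KK$. So there is an $s\times(s-e)$ matrix $Q$ over $\KK$ whose column span over $\LL$ contains $(F_h(x_i))_{i\le s}$ for every $h$. That vector equals $V(x)\alpha^h$, where $V(x)$ is the invertible Vandermonde matrix of $x=(x_1,\dots,x_s)$. Therefore
\[\alpha^h=\mathrm{adj}(V(x))\,Q\,y^h\qquad\text{for some }y^h\in\LL^{s-e}.\]
Thus $\alpha=\Phi(x,y^1,\dots,y^\gamma)$, where $\Phi$ is a polynomial map with coefficients in $\KK$. It has degree at most $s^2$ and has $s+\gamma(s-e)\le\gamma s-1$ variables.

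The polynomials $P$ over $\KK$ in $\gamma s$ variables with all individual degrees less than $\Delta$ form a space of dimension $\Delta^{\gamma s}$. Each composition $P\circ\Phi$ has degree less than $\gamma s^3\Delta$. These compositions therefore lie in a space of dimension at most $(\gamma s^3\Delta)^{\gamma s-1}<\Delta^{\gamma s}$. So $P\circ\Phi=0$ for some nonzero $P$, and in particular $P(\alpha)=0$.

Distinct monomials of $P$ become distinct powers of $\xi$, with exponents less than $\Delta^{\gamma s}\le D$. These powers are linearly independent over $\KK$. Hence $P(\alpha)\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:code1}
If $n\ge2^{Cs^2\log s}$ for a large enough constant $C$, there is a separating code with $M\le n$ and $MB=O(n)$.
\end{lemma}

\begin{proof}
Let $D=f\lceil n/B\rceil$. Then $Db\ge n$, so $\zo^n$ embeds in the field $\LL$ of degree $D$ over $\KK$. The assumption on $n$ gives $D\ge\Delta^{\gamma s}$. View $E(x)\in\KK^{401D}$ as a polynomial of degree less than $fk$, where $k=401\lceil n/B\rceil$. Encode it by the folded Reed--Solomon code with $M=800k$ symbols. Then $MB=O(n)$, and $M\le n$ because $s$ is large. The first property holds since $k\le M/4$.

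Let $|S|=s$ and let $V$ be the $\KK$-span of $E(S)$. The number of distinct symbols in $C_j(S)$ is at least the dimension of their span, which is
\[\dim V-\dim(V\cap K_j)\ge s-s/400-\dim(V\cap K_j).\]
The number of elements that collide at $j$ is at most $2(s-|C_j(S)|)$. By Theorem~\ref{thm:gk}, the average of $\dim(V\cap K_j)$ over $j$ is at most $2ks/M=s/400$. So on average at most $s/100$ elements collide.
\end{proof}

\subsection{A Code for Larger $s$}
The next lemma is a case of the discrete Brascamp--Lieb inequality. Brakensiek, Chen, Dhar and Zhang \cite{BCDZ25} applied this inequality to folded Reed--Solomon codes. We include a proof.

\begin{lemma}\label{lem:bl}
Let $K_1,\dots,K_M$ be subspaces of a finite vector space $V$. Suppose that $\sum_j\dim(Y\cap K_j)\le a\dim Y$ for every subspace $Y$. Then every random variable $X$ on $V$ satisfies
\[\sum_jH(X\mid X\bmod K_j)\le aH(X).\]
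\end{lemma}

\begin{proof}
Let $\eta(Y)=H(X)-H(X\bmod Y)=H(X\mid X\bmod Y)$. This function is monotone, with $\eta(0)=0$ and $\eta(V)=H(X)$. Submodularity of entropy gives
\[\eta(Y)+\eta(Y')\le\eta(Y\cap Y')+\eta(Y+Y').\]
Build a chain $0=V_0\subsetneq\dots\subsetneq V_e=V$, choosing each $V_i$ among all spaces properly containing $V_{i-1}$ so as to maximize
\[\lambda_i=\frac{\eta(V_i)-\eta(V_{i-1})}{\dim V_i-\dim V_{i-1}}.\]
Maximality implies $\lambda_1\ge\dots\ge\lambda_e\ge0$. Put $\lambda_{e+1}=0$. For a subspace $K$, write $K^i=K\cap V_i$. Then
\[\eta(K^i)-\eta(K^{i-1})\le\eta(K^i+V_{i-1})-\eta(V_{i-1})\le\lambda_i(\dim K^i-\dim K^{i-1}).\]
Summation by parts gives $\eta(K)\le\sum_i(\lambda_i-\lambda_{i+1})\dim(K\cap V_i)$. Summing over $K=K_1,\dots,K_M$, we obtain
\[\sum_j\eta(K_j)\le a\sum_i(\lambda_i-\lambda_{i+1})\dim V_i=a\,\eta(V).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:code2}
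For $n\ge s^3$, there is a separating code with $M\le n$ and $MB=O(n\log s)$.
\end{lemma}

\begin{proof}
Let $k=\lceil n/B\rceil$, and embed $\zo^n$ in the polynomials of degree less than $fk$. Use the folded Reed--Solomon code with $M=200\lceil\log s\rceil k$ symbols. The bounds on $M$ and the first property are immediate.

Let $X$ be uniform on a set $S$ of size $s$. The span $V$ of $S$ has dimension at most $s=f/2$. By Theorem~\ref{thm:gk}, Lemma~\ref{lem:bl} applies to the spaces $V\cap K_j$ with $a=2k$. The probability that $X$ collides at $j$ is at most $H(X\mid C_j(X))$. Its average over $j$ is thus at most $(2k\log s)/M\le1/100$.
\end{proof}

\section{The Bipartite Ramsey Graph}\label{sec:graph}
\subsection{The Construction}
Fix a separating code with $M\le n$. In addition to the parameters of Section~\ref{sec:param}, set
\[
r=\frac{s}{100},\qquad \ell=\frac{4000B}{r}=800000\,b,\qquad q=2^\ell,\qquad w=1000\lceil\log(r+2)\rceil,\qquad m=w\ell .
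\]
Note that $r$ is even. Since $s$ is large we have $2m\le B$, so Theorem~\ref{thm:guv} supplies $\Ext:\zo^B\times[g]\to\zo^m$ with $g\le n^{C_0}$. The choice of $b$ gives
\begin{equation}\label{eq:par}
sg^2\le q^{1/400},\qquad \log(2Mg)\le\ell/2 .
\end{equation}
Identify $\F_q$ with $\zo^\ell$. Let $\Rep(c)\in\zo^m$ repeat each bit of $c$ exactly $w$ times. For $a,a'\in\zo^B$, define
\[
\Lambda(a,a')=\Big\{c\in\F_q:\ \cor\big(\Ext(a,p)+\Ext(a',p'),\Rep(c)\big)\ge\tfrac1{12}\text{ for some }p,p'\in[g]\Big\}.
\]
Membership in this list can be tested in time $n^{O(1)}$. Given $\phi,\psi:\zo^B\to\F_q^r$, the \emph{inner graph} $\Gamma$ joins a left symbol $a$ to a right symbol $a'$ if $\langle\phi(a),\psi(a')\rangle\in\Lambda(a,a')$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1: adjacency in $G$}

\smallskip
\textbf{Input:} a left vertex $x\in\zo^n$ and a right vertex $y\in\zo^n$.

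\textbf{Output:} whether $x$ and $y$ are adjacent.

\textbf{Sub-routines:} the separating code, and the inner graph $\Gamma$ for the maps of Lemma~\ref{lem:inner}.
\begin{enumerate}
\item For each $j\in[M]$, compute $C_j(x)$ and $C_j(y)$.
\item Say that $j$ \emph{accepts} if $(C_j(x),C_j(y))$ is an edge of $\Gamma$.
\item Declare $x$ and $y$ adjacent if at least $M/24$ coordinates accept.
\end{enumerate}}}
\medskip

The rest of this section proves the following theorem.

\begin{theorem}\label{thm:graph}
The graph $G$ has no $K_{s,s}$ and no empty rectangle of side $2^{4mM}$, where $4mM=O(MB\log s/s)$. After preprocessing in time $n^{O(s^2)}$, each adjacency query takes time $n^{O(1)}$.
\end{theorem}

\subsection{Excluding Complete Subgraphs}

\begin{lemma}\label{lem:inner}
In time $n^{O(s^2)}$ one can find maps $\phi,\psi$, each computable in time $n^{O(1)}$, with the following property. Any set of at most $s$ left symbols and at most $s$ right symbols spans at most $2rs$ edges of $\Gamma$.
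\end{lemma}

\begin{proof}
We first bound the lists. Fix $z\in\zo^m$ and choose $c$ uniformly. Then $\cor(z,\Rep(c))$ is an average of $\ell$ independent variables in $[-1,1]$ with mean zero. By Hoeffding's inequality it reaches $1/12$ with probability at most $e^{-\ell/288}\le q^{-1/200}$. A union bound over the seeds and \eqref{eq:par} give
\begin{equation}\label{eq:list}
s\,|\Lambda(a,a')|/q\le q^{-1/400}\qquad\text{for all }a,a'.
\end{equation}

Embed $\zo^B$ in $\F_{2^{r\ell}}$, and identify this field with $\F_q^r$ as a set. Let $\phi$ and $\psi$ be independent random polynomials of degree less than $s$ over it. The values of each map are uniform and $s$-wise independent.

Call a map \emph{good} if the images of any $r$ distinct symbols span dimension greater than $r/2$ over $\F_q$. If $r$ vectors fail this condition, some $r/2$ of them span the others. For fixed symbols this has probability at most $2^rq^{-r^2/4}$. Since $q^r=2^{4000B}$, the probability that $\phi$ or $\psi$ is not good is at most
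\[2\cdot2^{Br}\cdot2^r\cdot2^{-1000Br}<1/4.\]

Now fix a good $\phi$. Fix nonempty sets $P$ and $P'$ of left and right symbols with $|P|\le|P'|=e\le s$. If $a'\in P'$ has at least $r$ neighbors in $P$, then $r/2$ of them have linearly independent images under $\phi$. There are at most $s^{r/2}$ choices for these neighbors. For each choice, the inner products of their images with $\psi(a')$ are independent and uniform. By \eqref{eq:list}, the probability that $a'$ has at least $r$ neighbors in $P$ is at most
\[(q^{-1/400})^{r/2}=2^{-5B}.\]
These events are independent for different $a'\in P'$. For each $e$ there are at most $2^{2Be}$ choices of $(P,P')$. So the probability that some such pair spans a subgraph of minimum degree at least $r$ is at most $\sum_{e\ge1}2^{-3Be}\le1/7$. The case $|P'|\le|P|$ is symmetric, with a good $\psi$ fixed.

Since $1/4+2/7<1$, there are maps for which every nonempty subgraph with at most $s$ symbols per side has a vertex of degree less than $r$. Deleting such vertices one at a time shows that the subgraph has at most $2rs$ edges.

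There are $2^{2sr\ell}=2^{O(sB)}$ pairs of polynomials. Each can be tested against all pairs of small sets in time $2^{O(sB)}n^{O(1)}$. We take the first pair that passes. The total time is $n^{O(s^2)}$, because $B=O(s\log n)$.
\end{proof}

\begin{lemma}\label{lem:free}
The graph $G$ has no $K_{s,s}$.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be sets of $s$ left and $s$ right vertices. Choose $x\in S$, $y\in S'$ and $j\in[M]$ uniformly and independently. The probability that $x$ collides at $j$ within $S$, or that $y$ collides at $j$ within $S'$, is at most $2/100$.

For each $j$, the vertices on either side that do not collide have distinct symbols. By Lemma~\ref{lem:inner}, coordinate $j$ accepts at most $2rs=s^2/50$ pairs of such vertices. So $j$ accepts $(x,y)$ with probability at most $1/25$. If all pairs in $S\times S'$ were edges, this probability would be at least $1/24$.
\end{proof}

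\subsection{Excluding Empty Rectangles}
Write $E_{j,p}(x)=\Ext(C_j(x),p)$. We first show that every large set has many blocks that jointly take almost as many values as possible.

\begin{lemma}\label{lem:blocks}
Let $A\subseteq\zo^n$ with $|A|\ge2^{4mM}$. There are a set $J\subseteq[M]$ of size $\lceil3M/4\rceil$ and seeds $(p_j)_{j\in J}$ such that $(E_{j,p_j}(x))_{j\in J}$ takes at least $2^{|J|(m-\ell/2)}$ values on $A$.
\end{lemma}

\begin{proof}
Let $R=2Mg\,2^m$. By \eqref{eq:par}, $R\le2^{2m}$. Given a set $Y\subseteq\zo^n$ and a set $I\subseteq[M]$, consider all sequences $(j_1,p_1),\dots,(j_i,p_i)$ in which the $j$'s are distinct elements of $I$. For each sequence, count the values of $(E_{j_1,p_1}(x),\dots,E_{j_i,p_i}(x))$ on $Y$. Let $\nu_i(Y,I)$ be the sum of these counts. We prove by induction on $i$ that
\[
|Y|\ge2^{2mM}R^i\ \text{ and }\ |I|\ge\lfloor M/4\rfloor+i
\quad\Longrightarrow\quad \nu_i(Y,I)\ge2^{(m-1)i}.
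\]
The case $i=0$ is trivial, so let $i\ge1$. Call a triple $(j,p,z)$ \emph{heavy} if at least $|Y|/R$ elements of $Y$ satisfy $E_{j,p}(x)=z$, and \emph{light} otherwise. Remove every element that satisfies the equation of some light triple. There are $R/2$ triples in all, so the remaining set $Y'$ has size at least $|Y|/2\ge2^{2mM}$.

Since $|I|>M/4$, the coordinates in $I$ determine the input. Hence $|C_j(Y')|\ge2^{2m}$ for some $j\in I$. By Theorem~\ref{thm:guv}, there is a seed $p$ for which $E_{j,p}$ takes at least $2^{m-1}$ values $z$ on $Y'$. Each of these triples $(j,p,z)$ is heavy. So the induction hypothesis applies to $Y_z=\{x\in Y:E_{j,p}(x)=z\}$ and $I\setminus\{j\}$. Counting only the sequences that begin with $(j,p)$ gives
\[\nu_i(Y,I)\ge\sum_z\nu_{i-1}(Y_z,I\setminus\{j\})\ge2^{(m-1)i}.\]
This completes the induction.

Now take $Y=A$, $I=[M]$ and $i=\lceil3M/4\rceil$. There are at most $(Mg)^i$ sequences. One of them therefore takes at least $(2^m/(2Mg))^i\ge2^{i(m-\ell/2)}$ values.
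\end{proof}

\begin{lemma}\label{lem:edge}
For every choice of $\phi$ and $\psi$, any sets $A,A'$ of left and right vertices with $|A|,|A'|\ge2^{4mM}$ span an edge of $G$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:blocks} to $A$ and to $A'$, obtaining $J,(p_j)$ and $J',(p'_j)$. Let $T=J\cap J'$, so that $|T|\ge M/2$. Put $L=m|T|\ge1000$, and define
\[
\cU=\{(E_{j,p_j}(x))_{j\in T}:x\in A\},\qquad
\cV=\{(E_{j,p'_j}(y))_{j\in T}:y\in A'\}.
\]
Dropping a block divides the number of values by at most $2^m$. Since $\ell\le\theta m$, both sets have size at least
\[2^{L-M\ell/2}\ge2^{L-|T|\ell}\ge2^{(1-\theta)L}.\]

Choose a preimage $x(u)\in A$ for each $u\in\cU$, and a preimage $y(v)\in A'$ for each $v\in\cV$. Define
\[
\tau(u,v)=\Big(\big\langle\phi(C_j(x(u))),\psi(C_j(y(v)))\big\rangle\Big)_{j\in T}\in\F_q^T,
\qquad \sigma(c)=(\Rep(c_j))_{j\in T}.
\]
The function $\tau$ has at most $2^{\ell|T|}\le2^{\theta L}$ values. Each matrix $[\tau(u,v)=c]$ is an entrywise product of $|T|$ matrices of the form in Lemma~\ref{lem:rank}. Its rank over $\F_q$ is therefore at most
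\[(r+2)^{\ell|T|}\le2^{\theta w\ell|T|}=2^{\theta L}.\]
This rules out the second alternative of Lemma~\ref{lem:dich}.

So there is a pair $(u,v)$ for which, with $c=\tau(u,v)$, the average of $\cor(u_j+v_j,\Rep(c_j))$ over $j\in T$ is at least $1/6$. Every term is at most $1$. Hence at least $|T|/12\ge M/24$ terms are at least $1/12$. For each such $j$, the seeds $p_j,p'_j$ witness that
\[c_j\in\Lambda\big(C_j(x(u)),C_j(y(v))\big),\]
so $j$ accepts. Thus $x(u)$ and $y(v)$ are adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The two combinatorial properties are Lemmas~\ref{lem:free} and~\ref{lem:edge}. We have $4mM=16000\,wMB/r=O(MB\log s/s)$. The preprocessing is the search in Lemma~\ref{lem:inner}. A query makes $M\le n$ tests of adjacency in $\Gamma$, each in time $n^{O(1)}$.
\end{proof}

\section{Applications}\label{sec:app}
\subsection{Bipartite Ramsey Graphs}

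\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:uniform}]
Round $s$ down to a multiple of $200$ and apply Theorem~\ref{thm:graph}. The code of Lemma~\ref{lem:code1} gives $4mM=O(n\log s/s)$, which proves Theorem~\ref{thm:main}. The code of Lemma~\ref{lem:code2} gives $4mM=O(n\log^2s/s)$, which proves Theorem~\ref{thm:uniform}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Take $\kappa$ from Theorem~\ref{thm:li}. Put $c=1/(6\kappa)$ and $n=\lceil s^c\log t\rceil$, so that $N\ge t^{s^c}$.

If $n^\kappa\le s$, use the graph of Theorem~\ref{thm:li}. It has no complete or empty rectangle of side $s$, and $s\le t$.

Otherwise $s'=\lfloor s^{1/(3\kappa)}\rfloor$ satisfies $(s')^3\le n$. For large $s$, Theorem~\ref{thm:uniform} gives a graph with no $K_{s',s'}$. The logarithm of the side of any empty rectangle in it is less than
\[\frac{Cn\log^2s'}{s'}\le\frac{2Cs^c\log^2s'}{s'}\,\log t\le\log t .\]
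The running time is $N^2\cdot2^{O(n^{2/3}\log n)}=N^{O(1)}$.
\end{proof}

\subsection{Ordinary Ramsey Graphs}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Let $G$ be the graph of Theorem~\ref{thm:main} for $\lfloor s/2\rfloor$. Order $\zo^n$ lexicographically, and join $x<y$ if $(x,y)$ is an edge of $G$.

Consider two disjoint sets of size $2h$ and compare their $h$th smallest elements. This shows that the $h$ smallest elements of one set all precede the $h$ largest elements of the other. So a complete or empty pair of $2h$-sets in the new graph yields a complete or empty rectangle of side $h$ in $G$. Both claims follow.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conc}
For large fixed $s$, explicit bipartite Ramsey graphs now have the same exponent as the best explicit ordinary ones, up to a constant factor.

The main remaining question is whether the factor $\log s$ can be removed. By Corollary~\ref{cor:graph}, doing so would answer the question of Alon and Pudl\'ak. In our proof the factor enters only through Lemma~\ref{lem:rank}, where each bit of the inner product costs $\log(r+2)$ bits of block length. It would also be good to replace the search in Lemma~\ref{lem:inner} by a formula, and to obtain useful exponents for small $s$.

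\begin{thebibliography}{99}
\bibitem{AMS12} N.~Alon, A.~Moitra and B.~Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. \emph{STOC}, 2012.
\bibitem{AP01} N.~Alon and P.~Pudl\'ak. Constructive lower bounds for off-diagonal Ramsey numbers. \emph{Israel J. Math.} 122, 2001.
\bibitem{BKSSW10} B.~Barak, G.~Kindler, R.~Shaltiel, B.~Sudakov and A.~Wigderson. Simulating independence: new constructions of condensers, Ramsey graphs, dispersers, and extractors. \emph{J. ACM} 57, 2010.
\bibitem{BRSW12} B.~Barak, A.~Rao, R.~Shaltiel and A.~Wigderson. 2-source dispersers for $n^{o(1)}$ entropy, and Ramsey graphs beating the Frankl--Wilson construction. \emph{Ann. of Math.} 176, 2012.
\bibitem{Bra26} D.~Brada\v{c}. Off-diagonal Ramsey numbers. arXiv:2605.28793.
\bibitem{BCDZ25} J.~Brakensiek, Y.~Chen, M.~Dhar and Z.~Zhang. Combinatorial bounds for list recovery via discrete Brascamp--Lieb inequalities. Preprint, 2025.
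\bibitem{CR01} Y.~Caro and C.~Rousseau. Asymptotic bounds for bipartite Ramsey numbers. \emph{Electron. J. Combin.} 8, 2001.
\bibitem{CZ19} E.~Chattopadhyay and D.~Zuckerman. Explicit two-source extractors and resilient functions. \emph{Ann. of Math.} 189, 2019.
\bibitem{CH24} D.~Chawin and I.~Haviv. Nearly orthogonal sets over finite fields. \emph{SoCG}, 2024.
\bibitem{DG26} D.~Doron and J.~Goodman. Low-error extractors. arXiv:2612.49346.
\bibitem{FW81} P.~Frankl and R.~M.~Wilson. Intersection theorems with geometric consequences. \emph{Combinatorica} 1, 1981.
\bibitem{GK16} V.~Guruswami and S.~Kopparty. Explicit subspace designs. \emph{Combinatorica} 36, 2016.
\bibitem{GUV09} V.~Guruswami, C.~Umans and S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM} 56, 2009.
\bibitem{IM26} F.~Ihringer and S.~Mattheus. An improved algebraic construction for Ramsey numbers. arXiv:2608.21769.
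\bibitem{KRS96} J.~Koll\'ar, L.~R\'onyai and T.~Szab\'o. Norm-graphs and bipartite Tur\'an numbers. \emph{Combinatorica} 16, 1996.
\bibitem{Li23} X.~Li. Two source extractors for asymptotically optimal entropy, and (many) more. \emph{FOCS}, 2023.
\bibitem{Li26} X.~Li. Asymptotically optimal two source extractors for arbitrary constant entropy rate. arXiv:2611.32086.
\bibitem{Raz10} R.~Raz. Elusive functions and lower bounds for arithmetic circuits. \emph{Theory of Computing} 6, 2010.
\bibitem{Sho90} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.} 54, 1990.
\bibitem{Smi69} K.~J.~C.~Smith. On the $p$-rank of the incidence matrix of points and hyperplanes in a finite projective geometry. \emph{J. Combin. Theory} 7, 1969.
\bibitem{Ver26} B.~F.~Verbeken. Polynomial families of incident flags and explicit off-diagonal Ramsey graphs. arXiv:2610.06081.
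\end{thebibliography}
\end{document}
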